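\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HARM}{{\rm HARM}}
\newcommand{\PGW}{\mathbb{P}_{\rm GW}}
\newcommand{\EGW}{\mathbb{E}_{\rm GW}}
\title{Jump processes on the boundaries of Galton-Watson trees: a short proof of the short time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{T}, Tokushige found the short time log-asymptotics of the heat kernel and of the mean displacements for the jump process which a transient biased random walk induces on the boundary of a Galton-Watson tree. We give a short proof of these results under the same hypotheses. Ohm's law and a first moment bound replace the resistance estimates, and one elementary lemma on Laplace transforms replaces the heat kernel estimates.
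\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification}. 60J25, 60J50, 60J80.}
\footnotetext{{\it Key words and phrases}. Galton-Watson tree, harmonic measure, heat kernel.}}

A transient random walk on an infinite tree converges to a point of the boundary $\Sigma$ of the tree, and the law of the limit is the {\it harmonic measure}. Assigning to a function on $\Sigma$ the energy of its harmonic extension gives a Dirichlet form on $\Sigma$, just as the Dirichlet integral on the disc gives the Douglas integral on the circle. Kigami \cite{K} studied the jump process of this form. He found a formula for its heat kernel, and obtained two-sided estimates when the harmonic measure is volume doubling. Woess \cite{W} and Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW} placed the process in a class of isotropic processes on ultrametric spaces. On a Galton-Watson tree volume doubling fails in general, but Tokushige \cite{T} showed that the short time exponents can still be computed. The purpose of this paper is to give a simpler proof of his theorems.

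The setting is as follows. Let $\mathcal{T}$ be a Galton-Watson tree with root $o$ and law $\PGW$, whose offspring distribution $\{p_k\}_{k\geq0}$ satisfies
\begin{equation}\label{off}
p_0=0,\qquad 1<m:=\sum_k kp_k<\infty .
\end{equation}
The {\it $\lambda$-biased random walk} moves from a vertex $x\neq o$ with $k$ children to the parent with probability $\lambda/(\lambda+k)$ and to each child with probability $1/(\lambda+k)$. From $o$ it moves to a uniformly chosen child. We fix $0<\lambda<m$, so that the walk is almost surely transient \cite{L}. Let $\HARM$ be its harmonic measure, $\{X_t\}$ the induced process on $\Sigma$, $p_t$ the heat kernel and $d$ the natural metric of $\Sigma$; the definitions are in Section 2. By the work of Lyons, Pemantle and Peres \cite{LPP1,LPP2}, the dimension of $\HARM$ is almost surely a constant $\beta_\lambda$. We will see in Proposition \ref{decay} that $\beta_\lambda>\log\lambda$. The following are Theorems 1.1 and 1.2 of \cite{T}.

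\begin{Theorem}\label{kernel}
Assume \eqref{off} and $0<\lambda<m$. Then, $\PGW$-a.s.,
\begin{align}
\lim_{t\to0}\frac{\log p_t(\omega,\eta)}{\log t}&=1
&&\text{for all distinct }\omega,\eta\in\Sigma,\label{offdiag}\\
-\lim_{t\to0}\frac{\log p_t(\omega,\omega)}{\log t}&=\frac{\beta_\lambda}{\beta_\lambda-\log\lambda}
&&\text{for $\HARM$-a.e. }\omega.\label{ondiag}
\end{align}
\end{Theorem}

\begin{Theorem}\label{displacement}
Assume \eqref{off}, $0<\lambda<m$ and $\gamma>0$. Then, $\PGW$-a.s.,
\[
\lim_{t\to0}\frac{\log E_\omega[d(\omega,X_t)^\gamma]}{\log t}
=\frac{\gamma}{\beta_\lambda-\log\lambda}\wedge1
\qquad\text{for $\HARM$-a.e. }\omega,
\]
where $E_\omega$ is the quenched expectation for the process started at $\omega$.
\end{Theorem}

Like \cite{T}, we start from Kigami's eigenfunction expansion and from the theorem of Lyons, Pemantle and Peres which defines $\beta_\lambda$. The proof then has two steps, and both differ from those of \cite{T}.

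The first step is to find the decay of Kigami's intrinsic metric $D$ along a typical ray. In \cite{T} this is done by applying the ergodic theorem to effective resistances. The argument uses the explicit stationary measure of Lin \cite{Lin} and Rousselin \cite{Rou}, together with tail estimates for the resistance. We use instead that $D$ is a voltage, so that by Ohm's law it is a tail sum of weighted harmonic measures. Its decay can be read off from this sum once $\beta_\lambda>\log\lambda$ is known, and that inequality follows from a first moment bound and Fatou's lemma. We estimate no resistance, and use no ergodic theory beyond the quoted theorem.

The second step is analytic. In \cite{T} it consists of an on-diagonal estimate, a decomposition into annuli, off-diagonal and near-diagonal lower bounds, and a comparison of the metrics $d$ and $D$. Here $p_t(\omega,\omega)$ and $E_\omega[d(\omega,X_t)^\gamma]$ are written as averages of two sequences against the same weights, and Lemma \ref{abel} evaluates both.

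Several ingredients are borrowed. The description of the law of $X_t$ as a mixture of normalized measures on balls, and its integral form, are the point of view of \cite{W,BGPW}. That $D$ is a Green function is due to Kigami \cite{K}. The independence used in Lemma \ref{fresh} is the one behind the fresh and regeneration epochs of \cite{LPP2}, and Lemma \ref{abel} is an Abelian statement of a classical kind. For $\lambda=1$, the decay of the Green function was already determined in \cite{LPP1}. The inequality $\beta_\lambda>\log\lambda$ is \cite[Corollary 3.7]{T}, and it also follows from the dimension formulas of \cite{Lin,Rou}; our proof uses none of these.

Section 2 fixes the notation and collects the facts on deterministic trees. Section 3 gives the decay of $D$ on Galton-Watson trees, and Section 4 proves the two theorems.

\section{Preliminaries and Kigami's results}

In this section $T$ is a fixed locally finite tree without leaves, rooted at $o$.

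\subsection{Transient trees and their boundaries}

For $x\in T$, we write $h(x)$ for the distance from $o$, $\pi(x)$ for the parent, and $T(x)$ for the subtree formed by $x$ and its descendants. The boundary $\Sigma$ is the set of rays $\omega=([\omega]_0,[\omega]_1,\dots)$ from $o$, and $\Sigma(x)$ is the set of rays through $x$. We put
\[
N(\omega,\eta):=\sup\{n:[\omega]_n=[\eta]_n\},\qquad d(\omega,\eta):=e^{-N(\omega,\eta)}.
\]

Give the edge $\{\pi(x),x\}$ the resistance $r(x):=\lambda^{h(x)-1}$, and let $C(x)$ be the sum of the conductances of the edges at $x$. The random walk $(\{Z_k\},\{P^T_x\})$ of this network is the $\lambda$-biased random walk. We assume that every subnetwork $T(x)$ is transient, that is, the effective resistance $R(x)$ from $x$ to infinity in $T(x)$ is finite. Then $Z_k$ converges to a ray $Z_\infty$, and $\HARM$ is the law of $Z_\infty$ under $P^T_o$.

Let $G(x,y)$ be the expected number of visits to $y$ under $P^T_x$. We use two standard facts \cite[Chapter 2]{LP}. First, $G(x,y)/C(y)$ is symmetric. Second, the walk started at $x$ steps to a child and never returns to $x$ with probability $1/(C(x)R(x))$.

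\begin{Definition}
Put $H(x):=\HARM(\Sigma(x))$ and $D(x):=H(x)R(x)$. For $x\neq o$, put
\[
\alpha(x):=P^T_x\bigl(Z_k\neq\pi(x)\text{ for all }k\bigr).
\]
When a ray $\omega$ is understood, $H_n$, $D_n$ and $\alpha_n$ denote the values of these functions at $[\omega]_n$.
\end{Definition}

By our assumption, $0<\alpha(x)<1$ and $H(x)>0$. The next lemma says that $D$ is the voltage of the unit current flow $H$. We include the proof.

\begin{Lemma}\label{ohm}
{\rm(1)} For every ray and every $n\geq1$,
\begin{equation}\label{two}
D_n=(1-\alpha_n)D_{n-1},\qquad D_{n-1}-D_n=\lambda^{n-1}H_n .
\end{equation}
{\rm(2)} $D_n\to0$ for $\HARM$-a.e. $\omega$.
\end{Lemma}

\begin{proof}
(1) Let $v(x):=G(o,x)/C(x)=G(x,o)/C(o)$, and let $x\neq o$. A walk from $x$ can reach $o$ only through $\pi(x)$, so
\[
v(x)=(1-\alpha(x))\,v(\pi(x)).
\]
Under $P^T_o$, the expected number of steps from $\pi(x)$ to $x$ is $v(\pi(x))/r(x)$, and that of steps from $x$ to $\pi(x)$ is $v(x)/r(x)$. The first count exceeds the second by $\mathbf 1_{\Sigma(x)}(Z_\infty)$. Hence
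\[
v(\pi(x))-v(x)=r(x)H(x).
\]
It remains to check that $v=D$. At each visit to $x$, the walk steps to $\pi(x)$ with probability $1/(C(x)r(x))$, and escapes into $T(x)$ for good with probability $1/(C(x)R(x))$. Thus $(1-\alpha(x))/\alpha(x)=R(x)/r(x)$, and the two displays give $v(x)=R(x)H(x)$. At the root, $G(o,o)=C(o)R(o)$ gives $v(o)=D(o)$.

(2) Under $P^T_o$, $G(Z_k,o)$ is a nonnegative supermartingale with mean $\sum_{j\geq k}P^T_o(Z_j=o)$, which tends to $0$. So $D(Z_k)=G(Z_k,o)/C(o)\to0$ almost surely. The walk visits every vertex of the ray $Z_\infty$, and the claim follows.
\end{proof}

\subsection{The jump process on the boundary}

For $f\in L^2(\Sigma,\HARM)$, let $\hat f(x)$ be the expectation of $f(Z_\infty)$ under $P^T_x$. Define
\[
\mathcal E_\Sigma(f,f):=\sum_{x\neq o}\frac{(\hat f(x)-\hat f(\pi(x)))^2}{r(x)},\qquad
\mathcal F_\Sigma:=\{f:\mathcal E_\Sigma(f,f)<\infty\}.
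\]
Let $V_x$ be the space of functions of mean zero which vanish outside $\Sigma(x)$ and are constant on $\Sigma(y)$ for each child $y$ of $x$.

\begin{Theorem}[{\cite[Theorem 5.6 and Section 7]{K}}]\label{kigami}
$(\mathcal E_\Sigma,\mathcal F_\Sigma)$ is a regular Dirichlet form on $L^2(\Sigma,\HARM)$. Its semigroup $\{Q_t\}$ satisfies $Q_t1=1$ and $Q_tf=e^{-t/D(x)}f$ for $f\in V_x$.
\end{Theorem}

We denote by $(\{X_t\},\{P_\omega\})$ a Hunt process associated with this form \cite[Chapter 7]{FOT}. As in \cite{K,T}, the heat kernel is the function given by the resulting eigenfunction expansion:
\begin{equation}\label{formula}
p_t(\omega,\eta):=\sum_{n=0}^{N(\omega,\eta)}\frac{q_n(t)}{H_n},\qquad
q_n(t):=e^{-t/D_{n-1}}-e^{-t/D_n}.
\end{equation}
Here $H_n$ and $D_n$ are taken along $\omega$, and $1/D_{-1}:=0$. By \eqref{two}, $D_n$ is strictly decreasing, so $q_n(t)>0$.

\section{Electric networks on Galton-Watson trees}

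From now on we assume \eqref{off} and $0<\lambda<m$. By \cite{L} and the branching property, almost surely every $\mathcal T(x)$ is transient, so Section 2 applies to $\mathcal T$. Let $\mathbf P$ be the law of $(\mathcal T,\omega)$, where $\mathcal T$ has law $\PGW$ and, given $\mathcal T$, the ray $\omega$ has law $\HARM$. We write $\mathbf E$ for its expectation.

\begin{Theorem}[{\cite[Theorem 1.1]{LPP1}, \cite[Theorem 5.1]{LPP2}}]\label{dimension}
There is a constant $\beta_\lambda\in(0,\infty)$, the dimension of $\HARM$, such that
\begin{equation}\label{H}
H_n=e^{-\beta_\lambda n+o(n)}\qquad\mathbf P\text{-a.s.}
\end{equation}
\end{Theorem}

An explicit positive lower bound for $\beta_\lambda$ is given in \cite[Corollary 7.2]{V}. The cited papers exclude the case $p_k=1$, in which $H_n=k^{-n}$ and the statement is trivial.

The goal of this section is the following proposition.

\begin{Proposition}\label{decay}
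The constant $w:=\beta_\lambda-\log\lambda$ is positive, and
\begin{equation}\label{D}
D_n=e^{-wn+o(n)}\qquad\mathbf P\text{-a.s.}
\end{equation}
\end{Proposition}

We first show that the escape probabilities along the ray are not small on average. The transition probabilities do not depend on the height, so $\alpha(x)=A(\mathcal T(x))$ for a single function $A$ of a rooted tree. Put $a:=\EGW[A(\mathcal T)^2]$, which is positive by transience.

\begin{Lemma}\label{fresh}
$\mathbf E[\alpha_n]\geq a$ for every $n\geq1$.
\end{Lemma}

\begin{proof}
For $h(x)=n$, let $\phi(x)$ be the probability that $x$ is the first vertex of height $n$ visited by the walk from $o$. If this happens and the walk never visits $\pi(x)$ afterwards, then $Z_\infty\in\Sigma(x)$. So $H(x)\geq\phi(x)\alpha(x)$. The numbers $\phi(x)$ sum to $1$ and are determined by the tree up to height $n$. Given that part of the tree, each $\mathcal T(x)$ has law $\PGW$. Therefore
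\[
\mathbf E[\alpha_n]=\EGW\Bigl[\sum_{h(x)=n}H(x)\alpha(x)\Bigr]
\geq\EGW\Bigl[\sum_{h(x)=n}\phi(x)\alpha(x)^2\Bigr]=a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The two identities in \eqref{two} give
\[
\lambda^nH_{n+1}\leq D_n\leq D_0\,e^{-(\alpha_1+\dots+\alpha_n)}.
\]
By \eqref{H}, the left side is $e^{-wn+o(n)}$ almost surely. Hence $w\geq\limsup_n(\alpha_1+\dots+\alpha_n)/n$ almost surely. These averages lie in $[0,1]$ and $w$ is a constant, so Fatou's lemma and Lemma \ref{fresh} yield
\[
w\geq\limsup_{n\to\infty}\mathbf E\Bigl[\frac{\alpha_1+\dots+\alpha_n}{n}\Bigr]\geq a>0 .
\]
Since $D_n\to0$ almost surely, summing the second identity in \eqref{two} gives
\[
D_n=\sum_{k>n}\lambda^{k-1}H_k=\sum_{k>n}e^{-wk+o(k)}.
\]
For $0<\varepsilon<w$ and large $n$, this lies between $e^{-(w+\varepsilon)(n+1)}$ and $\sum_{k>n}e^{-(w-\varepsilon)k}$. This proves \eqref{D}.
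\end{proof}

\section{Proof of the main theorems}

Fix a tree for which Section 2 applies and for which \eqref{H} and \eqref{D} hold $\HARM$-a.e. Almost every tree has these properties, and the rest of the argument is deterministic. Let $\Pi_nf(\omega)$ be the $\HARM$-average of $f$ over $\Sigma([\omega]_n)$.

Kigami shows that $p_t$ is the transition density when $D_n\to0$ along every ray \cite[Theorem 7.3]{K}. We know this limit only along almost every ray, so we check the version that we need.

\begin{Proposition}\label{law}
For $\HARM$-a.e. $\omega$, for all $t>0$ and all bounded Borel functions $f$,
\begin{equation}\label{mixture}
E_\omega[f(X_t)]=\sum_{n\geq0}q_n(t)\,\Pi_nf(\omega)=\int_\Sigma p_t(\omega,\eta)f(\eta)\,d\HARM(\eta).
\end{equation}
\end{Proposition}

\begin{proof}
The second equality is \eqref{formula}. For the first, it suffices to treat the countably many functions $f=\mathbf 1_{\Sigma(x)}$. For such $f$, the difference $\Pi_{n+1}f-\Pi_nf$ vanishes when $n\geq h(x)$, and it is always a sum of elements of the spaces $V_y$ with $h(y)=n$. By Theorem \ref{kigami}, for a.e. $\omega$ and all rational $t>0$,
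\[
E_\omega[f(X_t)]=\Pi_0f(\omega)+\sum_{n<h(x)}e^{-t/D_n}\bigl(\Pi_{n+1}f(\omega)-\Pi_nf(\omega)\bigr).
\]
As $f$ is continuous, both sides are right continuous in $t$, so this holds for all $t>0$. If $D_n\to0$, then $e^{-t/D_n}=\sum_{k>n}q_k(t)$ for $n\geq-1$, and the right side equals $\sum_kq_k(t)\Pi_kf(\omega)$.
\end{proof}

Both theorems rest on the following lemma.

\begin{Lemma}\label{abel}
Let $\omega$ be a ray satisfying \eqref{D}. Let $b_n>0$ satisfy $b_n=e^{-sn+o(n)}$ for some $s\in\mathbb R$. Then
\[
\sum_{n\geq0}q_n(t)\,b_n=t^{(s/w)\wedge1+o(1)}\qquad\text{as }t\to0 .
\]
\end{Lemma}

\begin{proof}
Put $\sigma:=s/w$, and define $b(u):=b_n$ for $1/D_{n-1}\leq u<1/D_n$. The sum equals
\[
I(t):=\int_0^\infty te^{-tu}\,b(u)\,du .
\]
The function $b$ is bounded on bounded intervals. On the $n$-th interval we have $\log u=wn+o(n)$, so $b(u)=u^{-\sigma+o(1)}$ as $u\to\infty$.

The interval $[0,1/D_0)$ contributes $b_0(1-e^{-t/D_0})=t^{1+o(1)}$ to $I(t)$, and the interval $[1/t,2/t]$ contributes $t^{\sigma+o(1)}$. Hence $I(t)\geq t^{\sigma\wedge1+o(1)}$.

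Conversely, let $c<\sigma\wedge1$, and choose $u_0$ such that $b(u)\leq u^{-c}$ for $u\geq u_0$. Then
\[
I(t)\leq t\int_0^{u_0}b(u)\,du+\Gamma(1-c)\,t^c=O(t^c).
\]
Letting $c$ increase to $\sigma\wedge1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
If $\omega\neq\eta$, the sum in \eqref{formula} has finitely many terms, and
\[
\lim_{t\to0}\frac{p_t(\omega,\eta)}{t}=\sum_{n=0}^{N(\omega,\eta)}\frac1{H_n}\Bigl(\frac1{D_n}-\frac1{D_{n-1}}\Bigr)\in(0,\infty).
\]
This gives \eqref{offdiag}. If $\omega$ satisfies \eqref{H} and \eqref{D}, Lemma \ref{abel} with $b_n=1/H_n$ and $s=-\beta_\lambda$ gives $p_t(\omega,\omega)=t^{-\beta_\lambda/w+o(1)}$. This is \eqref{ondiag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{displacement}]
Let $\omega$ satisfy \eqref{H}, \eqref{D} and \eqref{mixture}. Then
\[
E_\omega[d(\omega,X_t)^\gamma]=\sum_{n\geq0}q_n(t)\,b_n,
\]
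where $b_n$ is the average of $d(\omega,\cdot)^\gamma$ over $\Sigma([\omega]_n)$. We have $d(\omega,\cdot)\leq e^{-n}$ on $\Sigma([\omega]_n)$, and $d(\omega,\cdot)\geq e^{-k}$ outside $\Sigma([\omega]_k)$. Hence, for $k\geq n$,
\[
e^{-\gamma k}\Bigl(1-\frac{H_k}{H_n}\Bigr)\leq b_n\leq e^{-\gamma n}.
\]
Since $H_k\to0$, every $b_n$ is positive. For $\varepsilon>0$ and $k=\lceil(1+\varepsilon)n\rceil$, \eqref{H} gives $H_k/H_n=e^{-\varepsilon\beta_\lambda n+o(n)}\to0$. As $\varepsilon$ is arbitrary, $b_n=e^{-\gamma n+o(n)}$. Lemma \ref{abel} with $s=\gamma$ now gives the theorem.
\end{proof}

\begin{Remark}
Two intermediate results of \cite{T} follow as by-products. Dividing \eqref{D} by \eqref{H} gives $n^{-1}\log R([\omega]_n)\to\log\lambda$, which is \cite[Proposition 3.5]{T}. For the intrinsic metric $D(\omega,\eta):=D_{N(\omega,\eta)}$, the last proof applies with $D_n$ in place of $e^{-n}$ and with $s=\gamma w$. It gives $E_\omega[D(\omega,X_t)^\gamma]=t^{\gamma\wedge1+o(1)}$, which is \cite[Proposition 4.2]{T}.
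\end{Remark}

\begin{thebibliography}{99}

\bibitem{BGPW} Bendikov, A., Grigor'yan, A., Pittet, C., Woess, W.:
{\it Isotropic Markov semigroups on ultra-metric spaces},
Russian Math. Surveys 69 (2014), 589--680.

\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.:
{\it Dirichlet Forms and Symmetric Markov Processes},
2nd ed., de Gruyter, Berlin (2011).

\bibitem{K} Kigami, J.:
{\it Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees},
Adv. Math. 225 (2010), 2674--2730.

\bibitem{Lin} Lin, S.:
{\it Harmonic measure for biased random walk in a supercritical Galton-Watson tree},
Bernoulli 25 (2019), 3652--3672.

\bibitem{L} Lyons, R.:
{\it Random walks and percolation on trees},
Ann. Probab. 18 (1990), 931--958.

\bibitem{LPP1} Lyons, R., Pemantle, R., Peres, Y.:
{\it Ergodic theory on Galton-Watson trees: speed of random walk and dimension of harmonic measure},
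Ergodic Theory Dynam. Systems 15 (1995), 593--619.

\bibitem{LPP2} Lyons, R., Pemantle, R., Peres, Y.:
{\it Biased random walks on Galton-Watson trees},
Probab. Theory Relat. Fields 106 (1996), 249--264.

\bibitem{LP} Lyons, R., Peres, Y.:
{\it Probability on Trees and Networks},
Cambridge University Press, New York (2016).

\bibitem{Rou} Rousselin, P.:
{\it Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton-Watson trees},
Electron. J. Probab. 23 (2018), Paper No. 46.

\bibitem{T} Tokushige, Y.:
{\it Jump processes on the boundaries of random trees},
arXiv:1708.08075.

\bibitem{V} Vir\'ag, B.:
{\it On the speed of random walks on graphs},
Ann. Probab. 28 (2000), 379--394.

\bibitem{W} Woess, W.:
{\it On the duality between jump processes on ultrametric spaces and random walks on trees},
arXiv:1211.7216.

\end{thebibliography}
\end{document}
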